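\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\O{{\mathcal O}}
\def\A{{\mathcal A}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\pa{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cd}{cd}

\begin{document}
\title[Orientation double covers in characteristic $p$]
{On orientation double covers in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every prime $p\ge 7$, a homology manifold over $\F_p$ need not have an orientable double cover, and a Poincar\'e duality group over $\F_p$ need not have an orientable subgroup of index at most two.

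\smallskip
\noindent{\bf Theorem.} {\em Let $u\in\F_p^\times$, and suppose that $u$ or $-u$ is a square. There is a torsion-free hyperbolic Poincar\'e duality group of dimension $4$ over $\F_p$ whose orientation character has image $\langle u\rangle$. There is a compact homology $3$-manifold over $\F_p$ whose orientation sheaf has the same order as $u$.}

\smallskip
\noindent The examples come from maps of degree greater than $1$ between closed $3$-manifolds that are homology equivalences for all local coefficients of characteristic $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We use Borel--Moore homology for locally compact spaces, as in \cite[Chapter V]{Bre}. A {\em homology $n$-manifold} over a field $\F$ is a finite-dimensional, locally compact, metrizable space whose homology sheaves over $\F$ vanish in degrees other than $n$, and whose $n$th homology sheaf $\O$ is locally constant with stalk $\F$. It is {\em orientable} if $\O$ is constant. The {\em order} of $\O$ is the least $j\ge1$ for which $\O^{\otimes j}$ is constant.

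A group $G$ is a {\em $PD_n$-group} over a commutative ring $R$ if it has type $FP$ over $R$, the groups $H^i(G;RG)$ vanish for $i\ne n$, and $H^n(G;RG)\cong R$. The action of $G$ on the last module is the {\em orientation character} $\chi:G\to R^\times$. The group is {\em orientable} if $\chi$ is trivial.

\medskip
Over $\Z$ the only units are $\pm1$. So every homology manifold has an orientable double cover, and every $PD_n$-group has an orientable subgroup of index at most two. Do these statements hold over a field?

They hold trivially over $\F_2$ and $\F_3$. The first holds for triangulated homology manifolds, where each top simplex gives a local generator that is canonical up to sign. It also holds in dimensions at most $2$, where homology manifolds are manifolds \cite[\S V.16]{Bre}. The second holds for $PD_2$-groups, which are virtually surface groups by Bowditch \cite{Bow1}. In general the literature works around the question. Bredon states duality using both $\O$ and $\O^{-1}$ \cite[\S V.9]{Bre}, and Allday, Franz and Puppe take the existence of an orientable double cover as a hypothesis \cite[\S2]{AFP}. Kielak and Kropholler give a separate argument to cover arbitrary characters $\chi$ \cite{KK}, and Fisher, Italiano and Kielak assume orientability in their fibring theorem over a field \cite{FIK}. We know of no earlier example of either kind with monodromy other than $\pm1$.

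We show that both statements are false over $\F_p$ for every $p\ge7$.

\begin{thm}\label{t:groups}
Let $p$ be a prime, let $k\ge1$, and let $u$ be a unit of $R=\Z/p^k$ such that $u$ or $-u$ is a square. There is a torsion-free hyperbolic group $G$, with a finite $4$-dimensional $K(G,1)$, that is a $PD_4$-group over $R$ with $\chi(G)=\langle u\rangle$.
\end{thm}

\begin{thm}\label{t:spaces}
Let $u\in\F_p^\times$ have order $m$, and suppose that $u$ or $-u$ is a square.

{\rm (i)} There is a compact orientable homology $3$-manifold over $\F_p$ that has the mod $p$ \v Cech cohomology of $S^3$ and admits a homeomorphism of degree $u$.

{\rm (ii)} There is a compact connected homology $3$-manifold over $\F_p$ whose orientation sheaf has order $m$. The degree of each of its finite orientable covers is divisible by $m$.
\end{thm}

For $p\ge7$ the square $u=4$ has order greater than two. For $p\equiv3\pmod4$ every unit satisfies the hypothesis, so every subgroup of $\F_p^\times$ occurs. Products with tori give $PD_n$-groups for all $n\ge4$ and homology $n$-manifolds for all $n\ge3$ with the same monodromy. The dimension in Theorem~\ref{t:spaces} is the least possible. We do not settle the questions over $\Q$ or $\F_5$, and we do not produce locally contractible homology manifolds.

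\medskip
The main step is Theorem~\ref{t:map}. It gives a map $N\to M$ of closed $3$-manifolds that has prime degree $q$ and is a homology equivalence for all local coefficients of characteristic $p$. The mapping cylinder satisfies Poincar\'e duality mod $p$, but the fundamental classes of its two ends differ by the factor $q$. We place this cylinder inside a closed aspherical complex so that a loop crosses it once.

Several tools are borrowed. Prescribing equivariant linking numbers by clasps goes back to Levine \cite{Lev}. Homology surgery is due to Cappell and Shaneson \cite{CS}, and Garoufalidis and Levine \cite{GL} studied it for degree one maps of $3$-manifolds. We use the reflection group trick of Davis \cite{Dav}, which Fowler \cite{Fow} applied to rational Poincar\'e duality groups. Combining that trick with the no-square condition to get hyperbolic groups is an idea of Mosher and Sageev \cite{MS}. The new point is that a cyclic branched cover can be made a mod $p$ homology equivalence by surgery when the involution on the group ring interchanges two complementary factors.

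\section{Links in a cyclic cover}

In this section and the next, $p$ and $q$ are primes such that
\begin{equation}\label{e:pq}
q\equiv3\pmod 4,\qquad p \text{ is a nonzero square modulo } q.
\end{equation}
Homology has coefficients in $\F_p$ unless stated otherwise. We fix a closed, connected, oriented, aspherical $3$-manifold $M$. Put $\pi=\pi_1(M)$, let $Q=\langle\tau\rangle$ be cyclic of order $q$, and set
$$
\Gamma=\pi\times Q,\qquad \Lambda=\F_p\Gamma .
$$
The ring $\Lambda$ has the involution $\bar g=g^{-1}$. For a matrix $T$ we write $T^*$ for its conjugate transpose.

Let $\zeta$ be a primitive $q$th root of unity over $\F_p$. By \eqref{e:pq}, the set of $\zeta^i$ with $i$ a nonzero square mod $q$ is invariant under Frobenius. Its characteristic function is therefore an idempotent $e\in\F_pQ$, the familiar one from quadratic residue codes. Since $-1$ is not a square mod $q$, the idempotent $\bar e$ corresponds to the nonsquares. With $e_0=q^{-1}\sum_i\tau^i$ we get a decomposition
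$$
1=e_0+e+\bar e
$$
into orthogonal central idempotents of $\Lambda$. Put $A=e\Lambda$ and $\bar A=\bar e\Lambda$. Both $e$ and $\bar e$ annihilate every module on which $\tau$ acts trivially.

The dual of a left $\Lambda$-module $P$ is $\Hom_\Lambda(P,\Lambda)$, made into a left module by the involution. Duality interchanges $A$-modules and $\bar A$-modules. Thus, for a $\Gamma$-cover $\wh U$ of a compact oriented $3$-manifold $U$, Poincar\'e--Lefschetz duality gives
\begin{equation}\label{e:dual}
eC_*(\wh U)\simeq\bigl(\bar eC_{3-*}(\wh U,\pa\wh U)\bigr)^*,
\end{equation}
and the same with $e$ and $\bar e$ interchanged.

\medskip
Let $K$ be an unknot in a small ball of $M$, and let $E$ be its exterior. Then $\pi_1(E)=\pi*\Z$. Let $\varphi:\pi_1(E)\to\Gamma$ be the identity on $\pi$ and send the meridian of $K$ to $\tau$. Let $\wh E$ be the corresponding connected $\Gamma$-cover. A hat will denote preimages in $\wh E$. The components of $\pa\wh E$ are tori, and $\tau$ rotates each of them. Hence
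\begin{equation}\label{e:trivial}
e \text{ and } \bar e \text{ annihilate } H_*(\pa\wh E) \text{ and } H_0(\wh E).
\end{equation}

Consider a framed oriented link $\ell=\ell_1\cup\dots\cup\ell_r$ in the interior of $E$ whose components lie in $\ker\varphi$, with a chosen lift $\wh\ell_i$ of each component. We call $\ell$ {\em admissible} if the classes of the $\wh\ell_i$ generate $H_1(\wh E)$ over $\Lambda$. Admissible links exist, because $\ker\varphi$ is the normal closure of a finite set.

Let $X$ be the exterior of $\ell$ in $E$. Denote by $m_i,l_i\in H_1(\wh X)$ the classes of the meridian and the framing longitude of $\wh\ell_i$. The homomorphism $H_1(\wh X)\to H_1(\wh E)$ is onto, and its kernel is generated by the $m_i$.

\begin{lem}\label{l:free}
Let $\ell$ be an admissible link with $r$ components.

{\rm (i)} $eH_1(\wh X)\oplus A^a\cong A^{r+a}$ for some $a$.

{\rm (ii)} The module $eH_2(\wh X)$ is generated by the $e$-components of the classes of the boundary tori around the $\wh\ell_i$.
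\end{lem}

\begin{proof}
Put $D=\bar eC_*(\wh E,\wh\ell)$, where $\wh\ell$ is the full preimage of $\ell$. The manifold $E$ has a $2$-dimensional spine, and both $E$ and $\ell$ have Euler characteristic zero. So $D$ is chain equivalent to a complex
$$
0\to D_2\to D_1\to D_0\to0
$$
of finitely generated free $\bar A$-modules with $D_1\cong D_0\oplus D_2\cong\bar A^a$ for some $a$.

By \eqref{e:trivial} and admissibility, $H_0(D)=0$ and the boundary map
$$
\pa:H_1(D)\to\bar eH_0(\wh\ell)=\bar A^r
$$
is an isomorphism. Since $H_0(D)$ and $H_1(D)$ are projective, the complex splits. It is therefore chain equivalent to its homology, and
$$
H_2(D)\oplus D_1\cong D_2\oplus\bar A^r\oplus D_0\cong \bar A^{r+a}.
$$

By excision and \eqref{e:trivial}, $D\simeq\bar eC_*(\wh X,\pa\wh X)$. Now \eqref{e:dual} gives $eH_1(\wh X)\cong H_2(D)^*$, which proves (i). It also identifies $eH_2(\pa\wh X)\to eH_2(\wh X)$ with the transpose of the isomorphism $\pa$, which proves (ii).
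\end{proof}

\begin{lem}\label{l:basis}
There is an admissible link for which $eH_1(\wh X)$ has an $A$-basis $b_1,\dots,b_r$ such that $b_i$ and $el_i$ have the same image in $eH_1(\wh E)$ for all $i$. This property does not depend on the framing.
\end{lem}

\begin{proof}
Adding a small split unknot to an admissible link keeps it admissible. It adds a free summand to $H_1(\wh X)$, generated by the new meridian. This summand and the new longitude map to zero in $H_1(\wh E)$. By Lemma~\ref{l:free}(i) we may therefore assume that $P=eH_1(\wh X)$ is free of rank $r$.

Put $F=A^r$ and $H=eH_1(\wh E)$. Let $\alpha:F\to H$ send the $i$th basis vector to the image of $el_i$, and let $\beta:P\to H$ be induced by inclusion. Both maps are onto. So there are $\alpha':F\to P$ and $\beta':P\to F$ with $\beta\alpha'=\alpha$ and $\alpha\beta'=\beta$. For $(x,y)\in F\oplus P$ we have
$$
(\alpha,0)(x+\beta'y,\,y)=\alpha x+\beta y=(0,\beta)(x,\,y+\alpha'x).
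$$
Thus $(\alpha,0)$ and $(0,\beta)$ differ by an automorphism of $F\oplus P$. Since $F\cong P\cong A^r$, we obtain an isomorphism
$$
\psi:F\oplus A^r\to P\oplus A^r\quad\text{with}\quad(\beta,0)\psi=(\alpha,0).
$$
Add $r$ more split unknots. This replaces $\alpha$ and $\beta$ by $(\alpha,0)$ and $(\beta,0)$, and the image of the standard basis under $\psi$ is the required basis. A change of framing alters $l_i$ by a multiple of $m_i$, which proves the last claim.
\end{proof}

\begin{lem}\label{l:clasp}
Let $\ell$ be admissible and let $T$ be an $r\times r$ matrix over $\Lambda$. By inserting clasps one can change $\ell$ into an admissible link $\ell'$, with exterior $X'$, for which there is a $\Lambda$-isomorphism $\theta:H_1(\wh X)\to H_1(\wh X')$ satisfying
$$
m_i'=\theta(m_i),\qquad l_i'=\theta\Bigl(l_i+\sum_j(T+T^*)_{ij}\,m_j\Bigr).
$$
\end{lem}

\begin{proof}
The assertion is additive in $T$. So we may assume that the only nonzero entry is $T_{ij}=g\in\Gamma$. The case $i=j$ is allowed.

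Choose a path in $\wh E$ from $\wh\ell_i$ to $g\wh\ell_j$ whose projection is an embedded arc meeting $\ell$ only at its ends. A thin neighborhood of this arc is a ball $B$ that meets $\ell$ in two trivial strands. One lift $B_0$ of $B$ meets $\wh\ell_i$ and $g\wh\ell_j$. Replace the two strands by two strands with the same endpoints and a positive clasp. The new link $\ell'$ is homotopic to $\ell$, so it is admissible.

Write $X=X_1\cup X_2$ and $X'=X_1\cup X_2'$, where $X_2$ and $X_2'$ are the parts inside $B$. In both cases the two pieces meet in the same four-holed sphere $\Sigma$. The groups $H_1(X_2)$ and $H_1(X_2')$ are free on the meridians of the two strands. Hence the maps
$$
H_1(\Sigma)\to H_1(X_2),\qquad H_1(\Sigma)\to H_1(X_2')
$$
are onto and have the same kernel. The cover is trivial over $B$. By the Mayer--Vietoris sequence, $H_1(\wh X)$ and $H_1(\wh X')$ are the quotients of $H_1(\wh X_1)$ by the same submodule. This defines $\theta$, and $\theta(m_s)=m_s'$ for all $s$.

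Close up the framing parallel of a strand by an arc in $\Sigma$. The class of this loop in the tangle exterior is given by its linking numbers with the two strands. We frame $\ell'$ so that the linking number with its own strand is unchanged. The linking number with the other strand increases by one. So in $B_0$ the class $l_i$ gains $gm_j$, and in $g^{-1}B_0$ the class $l_j$ gains $g^{-1}m_i$. There are no other changes.
\end{proof}

\section{Maps of degree $q$}

\begin{thm}\label{t:map}
Let $p$ and $q$ satisfy \eqref{e:pq}, and let $M$ be a closed, connected, oriented, aspherical $3$-manifold. There is a map $f:N\to M$ of degree $q$ from a closed connected oriented $3$-manifold such that
$$
f_*:H_*(N;f^*\A)\to H_*(M;\A)
$$
is an isomorphism for every $k$ and every local system $\A$ of $\Z/p^k$-modules on $M$.
\end{thm}

\begin{proof}
{\em The link.} Take $\ell$ as in Lemma~\ref{l:basis}. Its components lift to knots $\wt\ell_i$, the images of the $\wh\ell_i$, in the contractible manifold $\wt M$. Let $\wt\ell_i^{\,+}$ be their framing parallels, and consider the matrix
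$$
\Phi_{ij}=\sum_{g\in\pi}\lk(\wt\ell_i^{\,+},g\wt\ell_j)\,g\ \in\ \F_p\pi .
$$
Linking numbers are symmetric, so $\Phi^*=\Phi$. Since $\pi$ is torsion-free, every hermitian matrix over $\F_p\pi$ is the sum of a matrix $T_0+T_0^*$ and a diagonal matrix with entries in $\F_p$. After changing the framings we may therefore assume that
$$
\Phi+T_0+T_0^*=I
$$
for some matrix $T_0$ over $\F_p\pi$.

The element $b_i-el_i$ maps to zero in $H_1(\wh E)$. So there is a matrix $T_1$ over $A$ with
$$
b_i=el_i+\sum_j(T_1)_{ij}m_j .
$$
Apply Lemma~\ref{l:clasp} to $T=e_0T_0+T_1$. The entries of $T_1^*$ lie in $\bar A$, so $e(T+T^*)=T_1$. The clasps change $\Phi$ by the image of $T+T^*$ under the map $\Lambda\to\F_p\pi$, $\tau\mapsto1$, and this image is $T_0+T_0^*$. We rename the new link $\ell$. It is admissible, and

\smallskip
(a) $el_1,\dots,el_r$ is a basis of $eH_1(\wh X)$;

(b) $\Phi=I$.

\smallskip
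{\em The surgery.} Let $E'$ and $M'$ be obtained from $E$ and $M$ by surgery on $\ell$. The meridians and longitudes of $\ell$ lie in $\ker\varphi$, so $\wh X$ extends to a connected $\Gamma$-cover $\wh E'$ of $E'$. Similarly we get a connected $\pi$-cover $\wt M'$ of $M'$.

The homology of $(\wh E',\wh X)$ is $\Lambda^r$ in degrees $2$ and $3$ and vanishes otherwise. In degree $2$ the generators have boundaries $l_i$, and in degree $3$ their boundaries are the tori around the $\wh\ell_i$. By (a) and Lemma~\ref{l:free}(ii), $eH_1(\wh E')=eH_2(\wh E')=0$. Also $eH_0(\wh E')=0$ and $H_3(\wh E')=0$. So $eC_*(\wh E')$ is an acyclic, hence contractible, complex of free $A$-modules. By \eqref{e:trivial} the same is true up to chain equivalence of $eC_*(\wh E',\pa\wh E')$. Now \eqref{e:dual} gives
\begin{equation}\label{e:acyclic}
eH_*(\wh E')=\bar eH_*(\wh E')=0 .
\end{equation}

Consider next the exterior of the preimage of $\ell$ in $\wt M$. Since $\wt M$ is contractible, the first homology of this exterior is free over $\F_p\pi$ on the meridians, and its second homology is generated by the boundary tori. The matrix $\Phi$ expresses the longitudes in terms of the meridians. By (b) and the same exact sequence, $\wt M'$ is $\F_p$-acyclic.

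\smallskip
{\em The branched cover.} Fill each component of $\pa\wh E'$ with a solid torus whose meridian covers that of $K$. The resulting connected manifold $\wh N$ is a $q$-fold cyclic branched cover of $\wt M'$. The group $\Gamma$ acts on it, $\pi$ acts freely, and $\wh N/Q=\wt M'$.

The element $\tau$ acts trivially on the homology of the added solid tori and of their boundaries. So \eqref{e:acyclic} and the Mayer--Vietoris sequence give $(e+\bar e)H_*(\wh N)=0$. Since $q\ne p$, the transfer gives $e_0H_*(\wh N)=H_*(\wt M')$. Thus $\wh N$ is $\F_p$-acyclic.

Put $N=\wh N/\pi$. The branched covering $N\to M'$ has degree $q$. The components of $\ell$ are null-homotopic in $M$, so the identity of $M$ extends over the trace of the surgery. This gives a map $M'\to M$ of degree one that pulls $\wt M$ back to $\wt M'$. The composition $f:N\to M$ has degree $q$ and pulls $\wt M$ back to $\wh N$.

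The algebraic mapping cone of $C_*(\wh N)\to C_*(\wt M)$ is a bounded acyclic complex of free $\F_p\pi$-modules, so it is contractible. This proves the theorem for $k=1$. The general case follows by filtering $\A$ by the subsystems $p^j\A$.
\end{proof}

\section{Applications to Poincar\'e duality groups}

We now prove Theorem~\ref{t:groups}. Let $R=\Z/p^k$ and $u=\pm a^2$, where $a$ is an integer prime to $p$.

\begin{lem}\label{l:prime}
There are a prime $q$ satisfying \eqref{e:pq} and $d\in\{q,-q\}$ such that $d=u$ in $R$.
\end{lem}

\begin{proof}
By Dirichlet's theorem choose a prime $q\equiv3\pmod4$ with $q\equiv-a^2\pmod{p^{k+2}}$. The two conditions are compatible also for $p=2$, where they give $q\equiv7\pmod8$; then $2$ is a square mod $q$. For odd $p$, quadratic reciprocity gives $\bigl(\frac pq\bigr)=\bigl(\frac{-q}p\bigr)=1$.
\end{proof}

Let $M$ be a closed oriented hyperbolic $3$-manifold and let $f:N\to M$ be given by Theorem~\ref{t:map}. We make $f$ simplicial and orient $N$ so that $\deg f=d$. Let $C$ be the mapping cylinder of $f$. The cylinder $N\times[0,1]$ defines a class
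$$
c\in H_4(C,N\sqcup M;\Z),\qquad \pa c=d[M]-[N].
$$

\begin{lem}\label{l:cyl}
For every local system $\A$ of $R$-modules on $C$, the map
$$
\cap\, c:H^i(C;\A)\to H_{4-i}(C,N\sqcup M;\A)
$$
is an isomorphism.
\end{lem}

\begin{proof}
By Theorem~\ref{t:map}, $H_*(C,N;\A)=0$. So the boundary map
$$
H_{4-i}(C,N\sqcup M;\A)\to H_{3-i}(M;\A)
$$
of the triple $(C,N\sqcup M,N)$ is an isomorphism. Up to sign, its composition with $\cap\, c$ is the restriction $H^i(C;\A)\cong H^i(M;\A)$ followed by the cap product with $d[M]$. This is an isomorphism because $d$ is a unit in $R$.
\end{proof}

Let $V$ be a boundary connected sum of $N\times[0,1]$ and $M\times[0,1]$, formed along $N\times1$ and $M\times1$. It is a connected $4$-manifold with three boundary components $N=N\times0$, $M=M\times0$ and $L$. We form the sum and orient $V$ so that
$$
\pa[V]=[N]-[M]+[L].
$$
Put $J=V\cup_{N\sqcup M}C$. Up to homotopy, $J$ is $C$ with an arc attached at its ends, so $J\simeq M\vee S^1$. Hence $J$ is aspherical and $\Pi=\pi_1(J)=\pi*\Z$ is hyperbolic.

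Przytycki and \'Swi\k atkowski proved that every $3$-dimensional simplicial complex has a subdivision that is flag and has no $4$-cycle without a diagonal \cite{PS}. Give $L$ such a triangulation, with vertex set $S$. For $x\in L$, let $S(x)$ be the set of $s\in S$ whose closed star in the barycentric subdivision contains $x$. Put $S(x)=\emptyset$ for $x\in J\setminus L$. Following \cite[Chapter 11]{Dav}, define
$$
Y=\bigl((\Z/2)^S\times J\bigr)/\!\sim,
$$
where $(w,x)\sim(w',x)$ if $w-w'$ lies in the subgroup generated by $S(x)$. This is a finite connected $4$-dimensional complex. Put $G=\pi_1(Y)$.

\begin{prop}\label{p:hyp}
The complex $Y$ is aspherical, and $G$ is torsion-free and hyperbolic.
\end{prop}

\begin{proof}
Let $\wt L$ be the preimage of $L$ in the universal cover $\wt J$, with vertex set $\wt S$. It is a locally finite flag complex with no $4$-cycle without a diagonal, since these properties pass to covers. Let $W$ be the right-angled Coxeter group with generating set $\wt S$ and nerve $\wt L$. Define $U=(W\times\wt J)/\!\sim$ in the same way as $Y$.

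Since $\wt J$ is contractible, it is homotopy equivalent rel $\wt L$ to the cone on $\wt L$. So $U$ is homotopy equivalent to the Davis complex of $W$. This is a CAT(0) cube complex \cite[Chapter 12]{Dav}, and so $U$ is contractible.

The group $W\rtimes\Pi$ acts cellularly on $U$. Each stabilizer is conjugate to the subgroup generated by the vertices of a simplex of $\wt L$, possibly empty. Consider the homomorphism $W\rtimes\Pi\to(\Z/2)^S$ that kills $\Pi$ and sends each element of $\wt S$ to its image in $S$. It is injective on all stabilizers. So its kernel acts freely on $U$, and the quotient is $Y$. Hence $Y$ is aspherical, $G$ is torsion-free, and $G$ has finite index in $W\rtimes\Pi$.

It remains to show that $W\rtimes\Pi$ is hyperbolic. It acts on the Cayley graph $\mathcal K$ of $(W,\wt S)$, which is the $1$-skeleton of the Davis complex. There are finitely many orbits of edges. Edge stabilizers are finite, because $\Pi$ acts freely on $\wt S$. The vertex stabilizers are the conjugates of $\Pi$.

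The $1$-skeleton of a CAT(0) cube complex is hyperbolic if the size of its isometrically embedded square grids is bounded \cite{CDEHV}, \cite[Theorem 3.1]{Gen}. A $5\times5$ grid in $\mathcal K$ gives two reduced words of length $5$ such that each letter of the first spans an edge of $\wt L$ with each letter of the second. Since $\dim\wt L=3$, each word contains two letters that do not commute. These four letters form a $4$-cycle without a diagonal, which is impossible. So $\mathcal K$ is hyperbolic.

The graph $\mathcal K$ is also fine: each edge lies in only finitely many embedded cycles of a given length $n$. Indeed, such a cycle bounds a mod $2$ chain of at most $n^2$ squares. Split this chain into classes of squares connected through common edges, and take the class containing the given edge. Its boundary is a nonzero mod $2$ cycle contained in the embedded cycle, so it is the whole cycle. Each edge lies in finitely many squares, because $\wt L$ is locally finite. So there are only finitely many possibilities for this class.

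By Bowditch's definition \cite{Bow2}, $W\rtimes\Pi$ is hyperbolic relative to $\Pi$. A finitely generated group that is hyperbolic relative to a hyperbolic subgroup is hyperbolic \cite[Corollary 2.41]{Osi}.
\end{proof}

\begin{prop}\label{p:pd}
The group $G$ is a $PD_4$-group over $R$, and $\chi(G)=\langle d\rangle$.
\end{prop}

\begin{proof}
Write $Y=Y_0\cup Y_1$, where $Y_0$ is the union of the copies $V_w$ of $V$ and $Y_1$ is the disjoint union of the copies $C_w$ of $C$. Since $L$ is a PL manifold, $Y_0$ is a compact connected $4$-manifold. Its boundary $\pa Y_0=Y_0\cap Y_1$ consists of the copies of $N\sqcup M$. We orient $Y_0$ by giving $V_w$ the sign $(-1)^{|w|}$, where $|w|$ is the number of nonzero coordinates of $w$.

Define a rank one local system $\O$ of $R$-modules on $Y$ as follows. It is constant on $Y_0$ and on $Y_1$, with generating sections $\sigma_0$ and $\sigma_1$. These are glued by
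$$
\sigma_0=\sigma_1\ \text{ on the copies of }N,\qquad
\sigma_0=d\,\sigma_1\ \text{ on the copies of }M.
$$
Every loop has monodromy a power of $d$. A loop that crosses a single $C_w$ once has monodromy $d^{\pm1}$. So the monodromy group is $\langle d\rangle$.

Consider the relative classes
$$
z_0=[Y_0]\otimes\sigma_0,\qquad z_1=\sum_w(-1)^{|w|}c_w\otimes\sigma_1 .
$$
Their boundaries in $H_3(\pa Y_0;\O)$ are opposite, since
$$
([N]-[M])\otimes\sigma_0=([N]-d[M])\otimes\sigma_1=-\pa c\otimes\sigma_1 .
$$
So there is a class $z\in H_4(Y;\O)$ that restricts to both.

Let $\A$ be a local system of $R$-modules on $Y$. Cap product with $z$ maps the cohomology sequence of $(Y,Y_1)$ with coefficients in $\A$ to the homology sequence of $(Y,Y_0)$ with coefficients in $\A\otimes\O$. The squares commute up to sign, as in the usual gluing argument for Poincar\'e pairs \cite[\S2]{Wal}. After excision, two of every three vertical maps are
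$$
\begin{aligned}
\cap\, z_0&:H^i(Y_0,\pa Y_0;\A)\to H_{4-i}(Y_0;\A\otimes\O),\\
\cap\, z_1&:H^i(Y_1;\A)\to H_{4-i}(Y_1,\pa Y_0;\A\otimes\O).
\end{aligned}
$$
They are isomorphisms by Lefschetz duality and Lemma~\ref{l:cyl}. By the five lemma,
$$
\cap\, z:H^i(Y;\A)\to H_{4-i}(Y;\A\otimes\O)
$$
is an isomorphism.

Take $\A=RG$. With the diagonal action, $RG\otimes\O$ is a free $RG$-module of rank one. So $H^i(G;RG)=0$ for $i\ne4$. By naturality in $\A$, the module $H^4(G;RG)$ is $R$, with $G$ acting by the monodromy of $\O$ or its inverse according to the convention for sides. Finally, $G$ has type $FP$ because $Y$ is a finite $K(G,1)$.
\end{proof}

Lemma~\ref{l:prime} and Propositions~\ref{p:hyp} and~\ref{p:pd} prove Theorem~\ref{t:groups}.

\begin{remarks}
1. The same group $G$ is a $PD_4$-group over $\Z/p^j$ for every $j$, with $\chi(G)$ generated by the integer $d$. So the order of its orientation character tends to infinity with $j$. This holds for $p=2,3,5$ as well.

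2. Lemma~\ref{l:clasp} lets us prescribe the $A$-component of $T+T^*$ freely because the involution moves $A$ to the complementary factor $\bar A$. The involution on $\Q Q$ preserves both simple factors, so the argument has no analogue over $\Q$.
\end{remarks}

\section{Applications to homology manifolds}

Let $G$ be a torsion-free hyperbolic group and let $Z$ be its Gromov boundary, a compact metrizable space. We need two known results.

\smallskip
(A) (Bestvina and Mess \cite{BM}.) We have $\dim Z=\cd G-1$. The reduced \v Cech cohomology of $Z$ in degree $i$, with coefficients in $\F_p$, is $G$-equivariantly isomorphic to $H^{i+1}(G;\F_pG)$.

\smallskip
(B) (Bestvina \cite[Theorem 2.8]{Bes}.) If $G$ is an orientable $PD_n$-group over $\F_p$, then at each point the local homology of $Z$ over $\F_p$ is $\F_p$ in degree $n-1$ and zero otherwise.

\begin{proof}[Proof of Theorem~\ref{t:spaces}]
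(i) Let $G$ be given by Theorem~\ref{t:groups} with $k=1$. Then $\cd G=4$. By (A), $Z$ has dimension $3$ and the mod $p$ \v Cech cohomology of $S^3$. The subgroup $\ker\chi$ has finite index, so it is an orientable $PD_4$-group with the same boundary. By (B), the homology sheaves of $Z$ vanish except for the third one, $\O$, and all stalks of $\O$ are $\F_p$.

Since $\dim Z=3$, the sections of $\O$ over an open set $U$ form the Borel--Moore group $H_3(U;\F_p)$ \cite[\S V.5]{Bre}. Let $[Z]$ generate $H_3(Z;\F_p)\cong\F_p$. The support of this section is nonempty, closed and $G$-invariant. The action of $G$ on $Z$ is minimal, so the support is all of $Z$. Thus $[Z]$ trivializes $\O$, and $Z$ is an orientable homology $3$-manifold.

By (A), $G$ acts on $H_3(Z;\F_p)$ through $\chi$ or $\chi^{-1}$. Hence there is $g\ne1$ in $G$ with $g_*[Z]=u[Z]$.

(ii) The element $g$ has infinite order, so it has exactly two fixed points in $Z$. The group $\langle g\rangle$ acts freely, properly and cocompactly on their complement $\Omega$. Removing two points does not change third homology, so
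$$
H^0(\Omega;\O)=H_3(\Omega;\F_p)=H_3(Z;\F_p)\cong\F_p .
$$
As $\O$ is constant, $\Omega$ is connected.

The quotient $Z'=\Omega/\langle g\rangle$ is a compact connected homology $3$-manifold over $\F_p$. Let $\O'$ be its orientation sheaf. The sections of $\O'^{\otimes j}$ are the $g$-invariant sections of $\O^{\otimes j}$ over $\Omega$, and $g$ multiplies $[Z]^{\otimes j}$ by $u^j$. So $\O'^{\otimes j}$ is constant if and only if $m$ divides $j$.

Suppose finally that $Z'$ has an orientable cover of degree $j$. Choose a trivializing section of the orientation sheaf of this cover. The tensor product of its values over each fibre is a trivializing section of $\O'^{\otimes j}$. Hence $m$ divides $j$.
\end{proof}

\begin{remarks}
1. The cover $\Omega/\langle g^m\rangle$ of $Z'$ is compact, connected and orientable. It carries a free action of $\Z/m$ whose generator has degree $u$. So even a periodic homeomorphism of a homology manifold over $\F_p$ can have degree other than $\pm1$.

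2. Suppose that $G$ is a torsion-free hyperbolic $PD_n$-group over $\F_p$ with $n\le3$. Its boundary is a homology manifold of dimension at most $2$, hence a topological manifold, and (A) gives $\chi(G)\subset\{\pm1\}$. So dimension $4$ in Theorem~\ref{t:groups} is the least possible for hyperbolic groups.

3. We do not know whether $\chi$ can take a nonsquare value when $p\equiv1\pmod4$, or a value other than $\pm1$ over $\Q$. We also do not know whether the space in Theorem~\ref{t:spaces}(ii) can be chosen to be an ANR.
\end{remarks}

\end{document}
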